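\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Nq}{\mathrm N\mathfrak q}
\newcommand{\rb}{\overline\rho}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\title[Signature $(p,p,3)$ over number fields]
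{A Short Proof of an Asymptotic Fermat Theorem of Signature $(p,p,3)$
over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field of narrow class number one that contains the cube
roots of unity and has a single prime $\lambda$ above $3$. Assuming two
standard modularity conjectures, I\c{s}\i k, Kara and \"Ozman proved that for
large primes $p$ the equation $x^p+y^p=z^3$ has no non-trivial primitive
solution over $K$ with $\lambda\mid y$. We give a simpler proof, which needs
only that the class number is prime to $3$. An eigenform with integer
eigenvalues is written down directly from the Frobenius traces of the Frey
curves, and it is then ruled out by counting points.
\end{abstract}

\maketitle

\section{Introduction}

Since Wiles's proof of Fermat's Last Theorem, the standard approach to a
ternary Diophantine equation has been the modular method. A solution gives an
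elliptic curve, the $p$-torsion of that curve gives an eigenform of small
level, and one tries to show that no such eigenform exists. Over a general
number field the second step is conjectural, and the usual goal is a statement
for all sufficiently large prime exponents. For the Fermat equation, such
statements were obtained by Freitas and Siksek \cite{FS} over many totally
real fields. \c{S}eng\"un and Siksek \cite{SS} treated fields with complex
places, subject to two conjectures recalled below. Kara and \"Ozman \cite{KO}
allowed coefficients, and Freitas, Kraus and Siksek \cite{FKS} showed how
class field theory can supply the final contradiction.

Over $\Q$, the equation $x^p+y^p=z^3$ was solved by Darmon and Merel
\cite{DM}, and Bennett, Vatsal and Yazdani \cite{BVY} studied it with
coefficients. Mocanu \cite{Moc} considered totally real fields. I\c{s}\i k,
Kara and \"Ozman \cite{IKO} proved an asymptotic theorem over fields
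containing the cube roots of unity, and that theorem is the subject of this
paper. Their level reduction has since been extended to equations with
coefficients by Kara, Nomden and \"Ozman \cite{KNO}, who follow the same steps
and finish with an $S$-unit criterion.

\subsection{Our results}
Let $K$ be a number field with ring of integers $\OO_K$ and class number
$h_K$, and let $p$ be a prime. We call a solution of
\begin{equation}\label{maineqn}
a^p+b^p=c^3,\qquad a,b,c\in\OO_K,
\end{equation}
\textbf{non-trivial} if $abc\neq0$, and \textbf{primitive} if no prime of $K$
divides two of $a,b,c$.

\begin{theorem}\label{main}
Suppose that $K$ contains a primitive cube root of unity $\zeta_3$, that $K$
has exactly one prime $\lambda$ above $3$, and that $3\nmid h_K$. Assume
Conjectures \ref{conj1} and \ref{conj2} for $K$. Then there is a constant
$B_K$ such that, for every prime $p>B_K$, equation \eqref{maineqn} has no
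non-trivial primitive solution with $\lambda\mid b$.
\end{theorem}

The case of narrow class number one is \cite[Theorem 1.1]{IKO}, where trivial
solutions such as $(1,0,1)$ are tacitly excluded. That paper also has a
separate theorem on five imaginary quadratic fields, based on machine
computations with Bianchi forms. We do not treat it here.

The proof in \cite{IKO} first shows that the mod $p$ representation of the
Frey curve is surjective, using an irreducibility criterion from \cite{SS} and
the classification of subgroups of $\GL_2(\F_p)$. It lifts the resulting mod
$p$ eigenform to characteristic zero by the lemmas of Ash and Stevens. It then
discards the lifts with irrational eigenvalues, and discards fake elliptic
curves by means of their two-dimensional Galois representations. Katz's
local--global theorem for torsion provides an elliptic curve with a rational
point of order $3$. This curve is excluded by \cite[Theorem 1]{FKS}, whose
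proof ends with Serre's open image theorem.

We use the same Frey curve and the same conjectures, and simplify the argument
in three places.
\begin{enumerate}[(1)]
\item The Hecke ring has finitely many generators, and the traces of the Frey
curves at the corresponding primes are bounded integers. The pigeonhole
principle therefore gives a homomorphism from the Hecke ring straight to $\Z$
(Lemma \ref{form}). No lifting lemma or coefficient field is needed.
\item One application of Artin reciprocity, with Merel's theorem, shows that
the trace on the $p$-torsion of the Frey curve takes all $p$ values on a coset
of inertia (Proposition \ref{irred}). This one fact excludes trivial
eigenforms, fake elliptic curves and good reduction at $\lambda$. We never
determine the image of the representation or identify it with another one.
\item Only the divisibility of point counts by $3$ is passed to the final
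elliptic curve. It forces divisibility by every power of $3$, which is absurd
(Section \ref{final}). The theorems of Katz and Serre just mentioned both drop
out.
\end{enumerate}
Merel's theorem is also used by the original proof, through \cite{SS}. Apart
from it and the conjectures, we need only class field theory, Chebotarev's
theorem and the classical facts listed in Section \ref{prelim}.

Several ideas are borrowed. The reciprocity argument is a special case of the
method of isogeny characters of Serre, Mazur, Momose, Kraus and David, as used
in \cite[\S6]{SS}; a version for quadratic fields is in \cite[\S3.2]{IKO}.
Turning congruences at infinitely many primes into equalities goes back to
Serre \cite[\S4.6]{Se87} and to an argument of Mazur recorded in
\cite[\S7]{SS}. Freitas and Kraus \cite[\S2]{FK} pass a torsion congruence
directly to a Hilbert newform, as we do in Lemma \ref{form}(ii). The use of
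potentially good reduction against fake elliptic curves comes from \cite{SS}.
Finally, the total ramification argument in Section \ref{final} is Iwasawa's
\cite{Iw}, and applying it to division fields is the key idea of
\cite[Theorem 1]{FKS}.

\section{Preliminaries}\label{prelim}

From now on $K$ and $\lambda$ are as in Theorem \ref{main}, and $d=[K:\Q]$.
Note that $K$ is totally complex. For a prime $\fq$ of $K$, let $\F_\fq$ be
the residue field and $\Nq$ its order. Let $I_\fq\subset G_\fq\subset G_K$ be
inertia and decomposition groups, and let $\Frob_\fq\in G_\fq$ be a Frobenius
element. For an elliptic curve $E/K$ and a prime $\ell$, the representation
$\rb_{E,\ell}$ on $E[\ell]$ has as determinant the mod $\ell$ cyclotomic
character $\chi_\ell$. ``Almost all'' means all but finitely many.

\subsection{Conjectures}
Our conventions follow \cite[\S\S2--4]{SS}, and all eigenforms have weight
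two. Let $Y_0(\fN)$ be the locally symmetric space for $\GL_2$ over $K$ of
level $\Gamma_0(\fN)$. Its total integral cohomology is a finitely generated
abelian group. Its cohomology groups carry commuting Hecke operators $T_\fq$,
for $\fq\nmid\fN$, compatibly with change of coefficients.

A \emph{complex eigenform} of level $\fN$ and degree $i$ is a ring
homomorphism to $\CC$ from the subring of $\End H^i(Y_0(\fN),\CC)$ generated
by the $T_\fq$. A \emph{mod $p$ eigenform} is defined in the same way, with
$\overline\F_p$ in place of $\CC$ and with $\fq\nmid p\fN$. Two complex
eigenforms are \emph{equivalent} if they agree on almost all $T_\fq$. A
complex eigenform $\ff$ is \emph{new} if no equivalent one has level properly
dividing $\fN$. It is \emph{trivial} if $\ff(T_\fq)=\pm(1+\Nq)$ for all
$\fq\nmid\fN$.

The first conjecture is a case of Serre's modularity conjecture. Its oddness
condition is empty over a totally complex field.

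\begin{conj}[{\cite[Conjecture 4.1]{FKS}}]\label{conj1}
Let $p$ be unramified in $K$. Suppose that
$\rb\colon G_K\to\GL_2(\overline\F_p)$ is continuous and irreducible, has
determinant $\chi_p$, and is finite flat at all primes above $p$. Let $\fN$ be
the prime-to-$p$ part of its Artin conductor. Then some mod $p$ eigenform
$\theta$ of level $\fN$ satisfies $\theta(T_\fq)=\Tr\rb(\Frob_\fq)$ for all
$\fq\nmid p\fN$.
\end{conj}

A \emph{fake elliptic curve} is an abelian surface over $K$ whose algebra of
$K$-endomorphisms is an indefinite quaternion division algebra over $\Q$. We
need only the fact that it has potentially good reduction at every prime; see
\cite[\S3]{Jo} or \cite[Theorem 4.2]{SS}.

\begin{conj}[{\cite[Conjecture 4.1]{SS}}]\label{conj2}
Let $\ff$ be a new, non-trivial complex eigenform of level $\fN$, with
$\ff(T_\fq)\in\Z$ for almost all $\fq$. Then there is an elliptic curve or a
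fake elliptic curve $A/K$ such that, with $g=\dim A$, the conductor of $A$ is
$\fN^g$ and
\[
\#A(\F_\fq)=(1+\Nq-\ff(T_\fq))^g\qquad\text{for all }\fq\nmid\fN.
\]
\end{conj}

The rationality hypothesis is left implicit in the statement assumed in
\cite{IKO}. Including it, and allowing both signs in the definition of a
trivial form, can only weaken the conjecture.

\subsection{Frey curve and related facts}
If an abelian variety $A$ over a number field has good reduction at
$\fq\nmid m$, then $A[m]$ is unramified at $\fq$ and
\begin{equation}\label{count}
\#A(\F_\fq)\equiv\det(1-\Frob_\fq\mid A[m])\pmod m.
\end{equation}

Now let $E/K$ be a semistable elliptic curve with minimal discriminant
$\Delta$, and let $\ell$ be an odd prime. The following facts are classical.
For the first two, which come from the Tate curve, see \cite[Chapter V]{Sil}
and \cite[\S2.9, \S4.1]{Se87}. For the third, see \cite[\S\S1.11--1.12]{Se72}.
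\begin{enumerate}
\item[(F1)] If the reduction at $\fq$ is multiplicative, then for every $m$
there is an exact sequence of $G_\fq$-modules
\[
0\to\mu_m\otimes\eta\to E[m]\to(\Z/m\Z)\otimes\eta\to0.
\]
Here $\eta$ is trivial if the reduction is split, and is the unramified
quadratic character otherwise.
\item[(F2)] If $\fq\nmid\ell$, then $I_\fq$ acts unipotently on $E[\ell]$, and
it acts trivially exactly when $\ell\mid v_\fq(\Delta)$. If $\fq\mid\ell$ and
$\ell\mid v_\fq(\Delta)$, then $E[\ell]$ is finite flat at $\fq$.
\item[(F3)] If $\fq\mid\ell$ and $\ell$ is unramified in $K$, then $I_\fq$
acts either trivially or through $\chi_\ell$ on any quotient of order $\ell$
of the $G_\fq$-module $E[\ell]$.
\end{enumerate}
Put $t_\fq(E)=1+\Nq-\#E(\F_\fq)$ at primes of good reduction, and
$t_\fq(E)=\eta(\Frob_\fq)(1+\Nq)$ at the others. By Hasse's bound,
\eqref{count} and (F1), these integers satisfy
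\begin{equation}\label{trace}
|t_\fq(E)|\le1+\Nq,\qquad
\Tr\rb_{E,\ell}(\Frob_\fq)=t_\fq(E)\bmod\ell\quad(\fq\nmid\ell).
\end{equation}

Let $W_p$ be the set of non-trivial primitive solutions of \eqref{maineqn}
with $\lambda\mid b$. Suppose that $p>3^d$ and $(a,b,c)\in W_p$. Since
$p>3d\ge3v_\lambda(3)$ and $\lambda$ is the only prime above $3$, the number
$\beta=b^p/27$ is an integer divisible by $\lambda$. The \emph{Frey curve} of
the solution is
\begin{equation}\label{frey}
E\colon\ y^2+cxy+\beta y=x^3.
\end{equation}
This is the curve used in \cite{BVY,IKO}, after rescaling. Its invariants are
\[
c_4=c(a^p+3\beta),\qquad\Delta=a^p\beta^3=3^{-9}(ab^3)^p.
\]

\begin{lemma}\label{local}
The Frey curve has the following properties.
\begin{enumerate}[(i)]
\item It is semistable, with split multiplicative reduction at $\lambda$.
\item The representation $\rb_{E,p}$ is unramified outside $3p$ and finite
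flat above $p$. The group $\rb_{E,p}(I_\lambda)$ is unipotent of order $p$,
and the prime-to-$p$ conductor of $\rb_{E,p}$ is $\lambda$.
\item For every $\fq\ne\lambda$ we have $t_\fq(E)\equiv1+\Nq\pmod3$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime dividing $\Delta$ divides exactly one of $a$ and $3\beta$, and does
not divide $c$. It therefore does not divide $c_4$, so \eqref{frey} is minimal
and semistable. Modulo $\lambda$ the equation is $y(y+cx)=x^3$, whose node has
rational tangents. This proves (i).

We have $v_\fq(\Delta)\equiv-9v_\fq(3)\pmod p$, which vanishes exactly when
$\fq\ne\lambda$. Now (F2) gives (ii): the conductor exponent at $\lambda$ is
$1$ because a unipotent action of order $p\neq3$ is tame and fixes exactly a
line.

The point $(0,0)$ has order $3$. So the eigenvalues of $\Frob_\fq$ on $E[3]$
are $1$ and $\Nq$, and (iii) follows from \eqref{trace} with $\ell=3$.
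\end{proof}

\begin{theorem}[Merel \cite{Me}]\label{merel}
If an elliptic curve over a number field $F$ has an $F$-rational point of
prime order $p$, then $p$ is bounded in terms of $[F:\Q]$.
\end{theorem}

\section{Properties of Galois representations}

\subsection{Level reduction}
The aim of this section is to replace an infinite family of Frey curves by a
single curve of conductor $\lambda$.

\begin{theorem}\label{levelred}
Suppose that $W_p$ is non-empty for infinitely many primes $p$. Then there is
an elliptic curve $A/K$ of conductor $\lambda$ such that $3\mid\#A(\F_\fq)$
for almost all $\fq$.
\end{theorem}

The proof is given in Section \ref{pflevel}. We first check that Conjecture
\ref{conj1} applies.

\subsection{Irreducibility of Galois representations}

\begin{proposition}\label{irred}
For all sufficiently large $p$, the Frey curve $E$ of any element of $W_p$ has
the following properties. The representation $\rb_{E,p}$ is absolutely
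irreducible, and there is $\sigma\in G_K$ such that $\Tr\rb_{E,p}$ takes every
value in $\F_p$ on the coset $\sigma I_\lambda$.
\end{proposition}

\begin{proof}
Take $p>3^d$ and unramified in $K$. By Lemma \ref{local}(ii), there is a basis
of $E[p]$ in which $\rb_{E,p}(I_\lambda)$ consists of the matrices
\[
u_k=\begin{pmatrix}1&k\\0&1\end{pmatrix},\qquad k\in\F_p.
\]
The line $C$ spanned by the first basis vector is the only $I_\lambda$-stable
line, even over $\overline\F_p$. It is therefore the line $\mu_p$ of (F1), and
$G_\lambda$ acts trivially on $E[p]/C$ because the reduction is split.

Suppose that $C$ is $G_K$-stable, and let $\psi\colon G_K\to\F_p^\times$ be
the character of $E[p]/C$. By (F2), the set $\Sigma$ of primes at which $\psi$
ramifies consists of primes above $p$. By (F3), $\psi$ agrees with $\chi_p$ on
inertia at each of them. Regard $\psi$ as an id\`ele class character and
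evaluate it at the principal id\`ele $3$. The infinite places are complex,
$\psi$ is trivial at $\lambda$, and $3$ is a unit at every other prime. So
only the primes in $\Sigma$ contribute. At $\fp\mid p$ the character $\chi_p$
sends a local unit to the inverse of its norm to $\Q_p$, reduced modulo $p$.
Artin reciprocity thus gives
\[
3^s\equiv1\pmod p,\qquad\text{where }
s=\sum_{\fp\in\Sigma}[K_\fp:\Q_p]\le d.
\]
As $p>3^d$, we get $s=0$. Hence $\psi$ is everywhere unramified, and becomes
trivial over the Hilbert class field $H$ of $K$. The elliptic curve $E/C$ then
has an $H$-rational point of order $p$, and Theorem \ref{merel} bounds $p$ in
terms of $K$.

For larger $p$, some $\sigma\in G_K$ does not preserve $C$, so $\rb_{E,p}$ is
absolutely irreducible. The lower left entry $\gamma$ of $\rb_{E,p}(\sigma)$
is non-zero, and so
\[
\Tr\bigl(\rb_{E,p}(\sigma)u_k\bigr)=\Tr\rb_{E,p}(\sigma)+k\gamma
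\]
runs through $\F_p$ as $k$ does.
\end{proof}

\subsection{Proof of Theorem \ref{levelred}}\label{pflevel}
Let $P$ be an infinite set of primes $p>3^d$ with $W_p\neq\emptyset$, all
unramified in $K$ and large enough for Proposition \ref{irred}. For each
$p\in P$ choose an element of $W_p$. Write $E_p$ for its Frey curve, and put
$\rb_p=\rb_{E_p,p}$.

\begin{lemma}\label{form}
After replacing $P$ by an infinite subset, there is a complex eigenform $\ff$
of level $\lambda$ with values in $\Z$ such that
\begin{enumerate}[(i)]
\item $\ff(T_\fq)\equiv t_\fq(E_p)\pmod p$ for all $p\in P$ and all
$\fq\nmid3p$;
\item $\ff(T_\fq)\equiv1+\Nq\pmod3$ for all $\fq\ne\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{local} and Proposition \ref{irred}, Conjecture \ref{conj1}
applies to $\rb_p$. It gives a mod $p$ eigenform $\theta_p$ of level $\lambda$
with $\theta_p(T_\fq)=t_\fq(E_p)\bmod p$ for $\fq\nmid3p$. Shrinking $P$, we
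may assume that all $\theta_p$ have the same degree $i$.

Put $Y=Y_0(\lambda)$ and $L=H^i(Y,\Z)/\text{torsion}$. Let $\TT$ be the
subring of $\End(L)$ generated by the $T_\fq$ with $\fq\neq\lambda$. Since
$L\otimes\CC=H^i(Y,\CC)$, any ring homomorphism $\TT\to\Z$ is a complex
eigenform. As $\TT$ is finitely generated as a group, it is generated as a
ring by finitely many operators $T_{\fq_1},\dots,T_{\fq_r}$.

Remove from $P$ the primes that lie below some $\fq_j$ or divide the order of
the torsion of $H^*(Y,\Z)$. For the remaining $p$, the universal coefficient
theorem gives $H^i(Y,\overline\F_p)=L\otimes\overline\F_p$. So we may view
$\theta_p$ as a ring homomorphism $\TT\to\overline\F_p$.

By \eqref{trace}, the integer vector
$(t_{\fq_1}(E_p),\dots,t_{\fq_r}(E_p))$ is bounded independently of $p$.
Shrinking $P$ again, we may assume that it is a constant $(t_1,\dots,t_r)$.
Define
\[
\ff\bigl(F(T_{\fq_1},\dots,T_{\fq_r})\bigr)=F(t_1,\dots,t_r),
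\qquad F\in\Z[X_1,\dots,X_r].
\]
For every $p\in P$, the right side reduces modulo $p$ to
$\theta_p(F(T_{\fq_1},\dots,T_{\fq_r}))$. An integer is determined by its
residues modulo infinitely many primes. Hence $\ff\colon\TT\to\Z$ is a
well-defined ring homomorphism, and it reduces to $\theta_p$ for all $p\in P$.
This proves (i).

Fix $\fq\ne\lambda$. The integer $\ff(T_\fq)-t_\fq(E_p)$ is bounded
independently of $p$, so by (i) it vanishes for large $p\in P$. Now (ii)
follows from Lemma \ref{local}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{levelred}]
Take $P$ and $\ff$ as in Lemma \ref{form}. For $p\in P$, let
$\sigma_pI_\lambda$ be the coset given by Proposition \ref{irred}. On this
coset $\chi_p$ is constant, while $\Tr\rb_p$ takes all $p$ values.

In particular, fixing one $p\in P$, some $\tau\in G_K$ satisfies
$\Tr\rb_p(\tau)\neq\pm(1+\chi_p(\tau))$. By Chebotarev's theorem and Lemma
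\ref{form}(i), we have $\ff(T_\fq)\ne\pm(1+\Nq)$ for infinitely many $\fq$. So
every eigenform equivalent to $\ff$ is non-trivial. Either $\ff$ is new, or it
is equivalent to an eigenform of level $1$, which is new. In both cases
Conjecture \ref{conj2} gives an elliptic curve or fake elliptic curve $A/K$,
of dimension $g\le2$ and conductor dividing $\lambda^g$, such that
\begin{equation}\label{points}
\#A(\F_\fq)=(1+\Nq-\ff(T_\fq))^g\qquad\text{for almost all }\fq.
\end{equation}
These numbers are divisible by $3$, by Lemma \ref{form}(ii).

For $p\in P$, consider the identity
\[
\det(1-\tau\mid A[p])=\bigl(1+\chi_p(\tau)-\Tr\rb_p(\tau)\bigr)^g
\quad\text{in }\F_p.
\]
By \eqref{count}, \eqref{points} and Lemma \ref{form}(i), it holds when
$\tau=\Frob_\fq$, for almost all $\fq$. By Chebotarev's theorem it holds for
all $\tau\in G_K$. The right side takes at least $p/2$ values on
$\sigma_pI_\lambda$. Hence the image of $I_\lambda$ in $\Aut(A[p])$ has at
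least $p/2$ elements.

If $A$ acquired good reduction over a finite extension of $K_\lambda$, the
degree of that extension would bound the order of this image for every
$p\ne3$. Since $P$ is infinite, $A$ does not have potentially good reduction
at $\lambda$. It is therefore not a fake elliptic curve, and its conductor is
not $1$. So $A$ is an elliptic curve of conductor $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

Suppose that no constant $B_K$ exists. Then $W_p$ is non-empty for infinitely
many $p$. Let $A$ be the curve given by Theorem \ref{levelred}, let $n\ge1$,
and put $G=\Gal(K(A[3^n])/K)$.

By \eqref{count} and Chebotarev's theorem, every element of $G_K$ has $1$ as
an eigenvalue on $A[3]$. Its determinant is $1$ because $\zeta_3\in K$, so it
acts unipotently, with order dividing $3$. The kernel of
$\GL_2(\Z/3^n\Z)\to\GL_2(\F_3)$ is a $3$-group, so $G$ is a $3$-group.

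The group $I_\lambda$ maps onto $G$. Otherwise its image would lie in a
maximal subgroup of $G$, which is normal of index $3$. Since $A[3^n]$ is
unramified outside $\lambda$, the fixed field of this subgroup would be an
everywhere unramified cyclic cubic extension of $K$. This is impossible, as
$3\nmid h_K$.

The curve $A$ has multiplicative reduction at $\lambda$. By (F1), each
$\tau\in I_\lambda$ acts on $A[3^n]$ by a triangular matrix with a diagonal
entry equal to $1$. Therefore $\det(1-\tau\mid A[3^n])=0$ for every
$\tau\in G$. Fix a prime $\fq\ne\lambda$ and take $\tau=\Frob_\fq$. Then
\eqref{count} gives
\[
3^n\mid\#A(\F_\fq)\qquad\text{for every }n\ge1.
\]
But $\#A(\F_\fq)$ is a positive integer. This contradiction proves the
theorem. \qed

\begin{remark}
The proof gives no explicit value for $B_K$. Neither does the proof in
\cite{IKO}, which also depends on the torsion in the cohomology of
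$Y_0(\lambda)$.
\end{remark}

\subsection{Examples}
The prime $3$ is totally ramified in $K=\Q(\zeta_{3^n})$, and $3\nmid h_K$
by \cite[Theorem 10.4]{Wa}. Subject to the two conjectures, Theorem \ref{main}
therefore applies to these fields for every $n\ge1$. Their class number is one
only for $n\le3$ \cite[Theorem 11.1]{Wa}.

\end{document}
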